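\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\CE}{\mathcal E}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp minimax asymptotics for arbitrary alternatives\\ in signal detection and tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the detection of a signal in Gaussian white noise, and in particular of an image from its noisy Radon transform, with no assumption on the set of alternatives. We find all possible sharp asymptotics of the minimax error probability, both as a function of the significance level and as a function of the noise level. We then show that every sequence of detection problems converges, along a subsequence and outside countably many noise levels, to a Gaussian sequence model of a special form. We describe nearly minimax tests, and we express the covariance of the limit model through the scalar products of independent signals.
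\end{abstract}

\section{Introduction}

In tomography an image is seen only through noisy integrals over lines, and one often has to decide whether it differs from a reference image. The most precise answer that minimax theory gives is the sharp asymptotics of the error probabilities, i.e., their limit as the noise vanishes. Ingster, Sapatinas and Suslina \cite{ISS11} found this limit when the alternative is an ellipsoid with an $L^2$-ball removed. It is of Gaussian type, as it is for direct observations \cite{Erm}. Other alternatives lead to asymptotics of degenerate or of infinitely divisible type (see, e.g., \cite{I93}, \cite{I97}, \cite{ISS12}, \cite{IS}). Each of these results rests on the analysis of a particular family of sets.

For arbitrary alternatives there are bounds on the order of the detection radius (see \cite{APV}), but we know of no general theory of sharp asymptotics. We give one, in three parts. First, we determine which limits can occur. As functions of the significance level, they are exactly the upper envelopes of curves that combine the Gaussian and the degenerate types. Second, we prove that one kind of limit model serves for all alternatives. In it, each signal is recognized without error above a critical signal-to-noise ratio of its own, and below that ratio it acts as a Gaussian shift of polynomial statistics of the data. Third, we show that the covariance of this model is the logarithm of a Laplace transform of the scalar product of two independent signals.

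Section 2 formulates the tomography problem and Section 3 fixes the minimax framework. Section 4 contains the results and compares them with earlier work. All proofs are collected in the Appendix.

\section{Formulation of the problem}

\subsection{The Radon transform}

Let $\mathbb D$ be the unit disk and let $\Lambda=[0,1]\times[0,2\pi)$. For $f\in L^2(\mathbb D)$ and $(r,\vartheta)\in\Lambda$, let $\mathcal Rf(r,\vartheta)$ be $\pi$ times the mean of $f$ over the chord $x_1\cos\vartheta+x_2\sin\vartheta=r$. Give $\Lambda$ the measure $d\mu_0=2\pi^{-1}(1-r^2)^{1/2}dr\,d\vartheta$. The Zernike basis $\{\phi_\nu\}$ of $L^2(\mathbb D)$ then satisfies
$$
\mathcal R\phi_\nu=b_\nu\tilde\phi_\nu,\qquad b_\nu=\pi(j+l+1)^{-1/2},\qquad \nu=(j,l)\in\mathbb Z_+^2,
$$
with $\{\tilde\phi_\nu\}$ orthonormal in $L^2(\Lambda,\mu_0)$ (see \cite{ISS11}, \cite{JS}).

\subsection{The Gaussian white noise model}

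We observe $Y_\e=\mathcal Rf+\e\dot W$, where $\dot W$ is white noise on $L^2(\Lambda,\mu_0)$. The statistics $y_\nu=\e^{-1}\ip{Y_\e}{\tilde\phi_\nu}$ are sufficient, and
\begin{equation}\label{tomo}
y_\nu=\theta_\nu+\xi_\nu,\qquad \theta_\nu=\e^{-1}b_\nu\ip f{\phi_\nu},
\end{equation}
with independent standard Gaussian $\xi_\nu$. Only the form $y=\theta+\xi$ matters below. The general results therefore cover incomplete data and any other forward map, linear or not.

\subsection{The class of functions}

After subtracting the reference image, we test $H_0:f=0$ against $H_1:f\in\mathcal F_\e$. In \cite{ISS11}, $\mathcal F_\e$ consists of the functions with $\|f\|_2\ge r_\e$ in the ellipsoid
$$
\mathcal F(p,\varrho)=\Big\{f:\ \sum_{\nu\ne(0,0)}(j+1)^{2p}(l+1)^{2p}\ip f{\phi_\nu}^2\le\varrho^2\Big\},
$$
or it is a union of such sets over $p$. Here $\mathcal F_\e$ is an arbitrary nonempty subset of $L^2(\mathbb D)$.

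\subsection{The aim}

We want to know which limits the minimax error probabilities can have, which statistical experiment produces them, and which tests attain them. An arbitrary family $\mathcal F_\e$ need not have a limit, so we work with sequences $\e_n\to0$ and allow passage to subsequences.

\section{The minimax framework in the Gaussian sequence model}

We relabel the coordinates by $\N$, insert a signal-to-noise ratio $t>0$, and observe
$$
y=\sqrt t\,\theta+\xi,\qquad\theta\in l^2 .
$$
In (\ref{tomo}), this amounts to replacing the noise level by $\e/\sqrt t$. Denote the law of $y$ by $P_{t,\theta}$, and by $P_0$ if $\theta=0$. A test is a measurable function $\psi(y)\in[0,1]$. For a nonempty set $\Theta\subset l^2$ and $\alpha\in(0,1)$, the minimax type II error probability is
$$
\beta(\Theta,t,\alpha)=\inf_{\psi:\,E_0\psi\le\alpha}\ \sup_{\theta\in\Theta}E_{t,\theta}(1-\psi).
$$
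Let $\Phi$ be the standard Gaussian distribution function and $H_\alpha=\Phi^{-1}(1-\alpha)$. A limit of the form $\Phi(H_\alpha-u)$ is said to be of \emph{Gaussian type}, and a limit of the form $m(1-\alpha)$ of \emph{degenerate type} (see \cite{IS}).

A \emph{prior} is a finitely supported probability measure on $l^2$. For any finitely supported measure $\pi$, set
$$
L_{t,\pi}(y)=\int\exp\big(\sqrt t\,\ip\theta y-t|\theta|^2/2\big)\,\pi(d\theta).
$$
For an integrable random variable $L\ge0$ with quantile function $F_L^{-1}$, the Neyman--Pearson lemma gives
$$
\CE(L,\alpha):=\inf_{\psi:\,E\psi\le\alpha}E[(1-\psi)L]=\int_0^{1-\alpha}F_L^{-1}(p)\,dp .
$$
This quantity is continuous under convergence in law, which we denote by $\Rightarrow$. The Bayesian error probability is $\beta(\pi,t,\alpha)=\CE(L_{t,\pi},\alpha)$, computed under $P_0$. The tests of level $\alpha$ form a weakly compact convex subset of $L^2(P_0)$. Hence minimax tests exist and, by the minimax theorem \cite{Fan},
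\begin{equation}\label{mm}
\beta(\Theta,t,\alpha)=\sup\{\beta(\pi,t,\alpha):\ \pi\text{ is a prior on }\Theta\}.
\end{equation}

Let $U_\rho F(y)=EF(\rho y+\sqrt{1-\rho^2}\,\xi)$. If $s<t$ and $\rho=\sqrt{s/t}$, then
\begin{equation}\label{OU}
E_{t,\theta}U_\rho\psi=E_{s,\theta}\psi,\qquad U_\rho L_{t,\pi}=L_{s,\pi}.
\end{equation}
Thus the error probabilities are nonincreasing in $t$. They are also nonincreasing and convex in $\alpha$, and so locally Lipschitz in $\alpha$, uniformly in the other arguments.

Finally, we recall some facts on Gaussian polynomials (see \cite{Jan}). Let $|T|$ be the Hilbert--Schmidt norm of a symmetric tensor $T$ of order $k$ over $l^2$, and let $I_k(T)$ be its multiple Wiener integral. The map $I_k$ is linear, and $I_k(e^{\otimes k})=\mathrm{He}_k(\ip ey)$ for $|e|=1$, where $\mathrm{He}_k$ is the monic Hermite polynomial. One has
$$
E_0I_k(T)^2=k!\,|T|^2,\qquad U_\rho I_k(T)=\rho^kI_k(T),\qquad E_{t,\theta}I_k(T)=t^{k/2}\ip T{\theta^{\otimes k}} .
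$$
Integrals of different orders are orthogonal, and together they span $L^2(P_0)$. A \emph{polynomial of degree at most $k$} in $y$ is a sum of integrals of orders $0,\dots,k$. It satisfies the hypercontractive inequality $\|F\|_p\le(p-1)^{k/2}\|F\|_2$ for $p\ge2$.

\section{Minimax detection for arbitrary alternatives}

\subsection{A general result: all possible sharp asymptotics}

\begin{theorem}\label{T1}
(a) A function $b$ on $(0,1)$ is the pointwise limit of $\beta(\Theta_n,1,\cdot)$ for some sequence of sets $\Theta_n$ if and only if
\begin{equation}\label{env}
b(\alpha)=\sup_{(m,u)\in\mathcal S}m\,\Phi(H_\alpha-u)
\end{equation}
for some nonempty set $\mathcal S\subset[0,1]\times[0,\infty)$. Each function $\beta(\Theta,t,\cdot)$ is itself of this form.

(b) Fix $\alpha$ and let $u:(0,\infty)\to[0,\infty]$. There are sets $\Theta_n$ such that
$$
\beta(\Theta_n,t,\alpha)\to\Phi(H_\alpha-u(t))\quad\text{for all }t>0
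$$
if and only if $u(t)/\sqrt t$ is nondecreasing.

(c) Let $\beta(\Theta,t,\alpha)\le\gamma<1-\alpha$. If $0<\alpha'\le\alpha$ and $0<\gamma'\le\gamma$, then
$$
\beta(\Theta,t',\alpha')\le\gamma'\qquad\text{for}\quad t'=t\left(\frac{H_{\alpha'}+H_{\gamma'}}{H_\alpha+H_\gamma}\right)^2 .
$$
\end{theorem}

\begin{remark}{\rm
By (a), the Gaussian and the degenerate types generate all other types, including the infinitely divisible ones of \cite{I97}. Part (c) is the sample size formula of the one-sided $z$-test. It is exact for a simple alternative, and the theorem makes it an upper bound for every composite one. The proof rests on Ehrhard's inequality \cite{Ehr} and on the convexity of Bayesian acceptance regions, which goes back to Birnbaum \cite{Bir}.}
\end{remark}

\subsection{The limit model and asymptotically minimax tests}

A \emph{normal system} consists of a countable set $J$, degrees $k_j\in\N$ and statistics $S_{j,n}=I_{k_j}(T_{j,n})$, $j\in J$, such that $S_n=(S_{j,n})_{j\in J}\Rightarrow\zeta$ under $P_0$. Here $\zeta$ has independent standard Gaussian coordinates, and we write $Q_0$ for its law. The degrees do not depend on $n$.

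The parameter of the limit model is a point $x=(h,\tau)$ of the compact space $X=[-\infty,\infty]^J\times[0,\infty]$. We call $\tau$ the \emph{lifetime} of $x$. If $t<\tau$, one observes
\begin{equation}\label{limit}
z_j=t^{k_j/2}h_j+\zeta_j,\qquad j\in J,
\end{equation}
with law $Q_{t,x}$. If $t\ge\tau$, the presence of the signal is revealed. A probability measure $\Pi$ on $X$ is \emph{admissible} if all $h_j$ are finite $\Pi$-a.s.\ on $\{\tau>0\}$ and
$$
\int_{\{\tau>t\}}Q_{t,x}\,\Pi(dx)\ll Q_0\quad\text{for every }t>0 .
$$
For a bounded function $g\ge0$, let $M_t(g)$ be the density of $\int_{\{\tau>t\}}g(x)Q_{t,x}\Pi(dx)$ with respect to $Q_0$. The minimax error probability of the limit model is
$$
\beta_\Pi(t,\alpha)=\inf_{\chi:\,\int\chi\,dQ_0\le\alpha}\ \mathop{\rm ess\,sup}_{x\sim\Pi}\ \one_{\{\tau>t\}}\int(1-\chi)\,dQ_{t,x},
$$
where $\chi$ runs over the tests on $\R^J$.

\begin{theorem}\label{T2}
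Let $\pi_n$ be any sequence of priors. Along a subsequence, there exist a normal system, functions $\tau_n:{\rm supp}\,\pi_n\to(0,\infty]$ and an admissible measure $\Pi$ such that, under $\pi_n$,
$$
x_n(\theta):=\big((h_{j,n}(\theta))_{j\in J},\tau_n(\theta)\big)\Rightarrow\Pi,\qquad h_{j,n}(\theta)=\ip{T_{j,n}}{\theta^{\otimes k_j}},
$$
and the following statements hold.

(a) There are sets $B_n$ with $P_0(B_n)\to0$ such that, whenever $s<t$,
$$
\sup_{\theta:\,\tau_n(\theta)\le s}P_{t,\theta}(B_n^c)\to0 .
$$

(b) If $\Pi(\tau=t)=0$ and $g\ge0$ is continuous on $X$, then, under $P_0$,
$$
\big(S_n,\ L_{t,\,g(x_n)\pi_n}\big)\Rightarrow\big(\zeta,\ M_t(g)(\zeta)\big).
$$
In particular, $\beta(\pi_n,t,\alpha)\to\CE(M_t(1),\alpha)$ for all $\alpha$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\Theta_n$ be any sequence of nonempty subsets of $l^2$. There are priors $\pi_n$ on $\Theta_n$, and a subsequence, a normal system and a measure $\Pi$ as in Theorem \ref{T2}, with the following properties. Let $\alpha\in(0,1)$, and let $t$ be a continuity point of the nonincreasing function $\beta_\Pi(\cdot,\alpha)$. Then

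(a) (sharp asymptotics) $\beta(\Theta_n,t,\alpha)\to\beta_\Pi(t,\alpha)$.

(b) (tests) For every $\delta>0$ there are a continuous test $\chi$, which depends on finitely many coordinates and not on $n$, and sets $C_n$ such that, for large $n$, $P_0(C_n)\le\delta$ and the test
$$
\psi_n=\max\{\chi(S_n),\one_{C_n}\}
$$
has level $\alpha$ and maximal type II error probability at most $\beta(\Theta_n,t,\alpha)+\delta$.
\end{theorem}

\begin{remark}{\rm
For particular classes, sharp optimality is often attained by combining a weighted $\chi^2$-test with a thresholding test of negligible level (see \cite{IS}). Part (b) is the general form of this construction. The exceptional values of $t$ are needed in (a), because the degenerate type arises at a jump (see Proposition \ref{P1}). Theorem \ref{T1} applies at those values as well.}
\end{remark}

\begin{remark}{\rm
For priors of a special structure, expansions of the likelihood ratio in asymptotically Gaussian polynomials are well known (see, e.g., \cite{BM}). The closest general result is due to Nagda and Wein \cite{NW}. Under two conditions on the prior, they show that a test which beats the low-degree likelihood ratio can be turned into a consistent one at any larger signal-to-noise ratio. Like them, we trade a small change in $t$ for the damping of high degrees in (\ref{OU}). We also use the representation of limits of Gaussian polynomials found by Herry, Malicet and Poly \cite{HMP} (see also \cite{DS}), in the graded form of Assaad \cite{As} and Jones \cite{Jo}.}
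\end{remark}

\subsection{Computation of the limit model}

The limit in Theorem \ref{T2} can be computed without finding the normal system. Let $\theta^1,\theta^2,\dots$ be independent with law $\pi_n$. Take the subsequence so that the array $(x_n(\theta^i),\ip{\theta^i}{\theta^l})_{i<l}$ converges in law, the scalar products being regarded as points of $[-\infty,\infty]$. Denote the limit by $(x^i,R_{il})$, where $x^i=(h^i,\tau^i)$, and reset $R_{il}=0$ if $\tau^i\wedge\tau^l=0$.

Let $K$ be a square integrable positive semidefinite kernel on a finite measure space $(F,\mu)$, with eigenvalues $\lambda_i$ and orthonormal eigenfunctions $e_i$. The total mass of its Gaussian multiplicative chaos (see Kahane \cite{Kah}) is the limit of a nonnegative martingale,
\begin{equation}\label{gmc}
Z(K,F)=\lim_{N\to\infty}\int_F\exp\Big(\sum_{i\le N}\big(\sqrt{\lambda_i}\,e_i\zeta_i-\lambda_ie_i^2/2\big)\Big)d\mu .
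\end{equation}

\begin{theorem}\label{T4}
The objects in Theorems \ref{T2} and \ref{T3} can be chosen so that the following holds.

(a) On $\{\tau\wedge\tau'>0\}$, the series $\kappa_k(x,x')=\sum_{j:\,k_j=k}h_jh_j'$ converge in $\Pi\otimes\Pi$-measure, and
$$
K_t(x,x')=\sum_{k\ge1}t^k\kappa_k(x,x')
$$
converges a.e.\ for $|t|<\tau\wedge\tau'$. Given $(x^i)$, the variables $R_{il}$, $i<l$, are finite and independent, and
\begin{equation}\label{lap}
K_t(x^i,x^l)=\log E\big[e^{tR_{il}}\mid x^1,x^2,\dots\big],\qquad|t|<\tau^i\wedge\tau^l .
\end{equation}

(b) Suppose that the law of the array $(\tau^i,R_{il})$ can be generated as follows: $\omega^i$ are independent with law $\mu$ on a standard Borel space $\Omega$, $\tau^i=\tilde\tau(\omega^i)$, and, given $(\omega^i)$, the $R_{il}$ are independent with laws $\tilde W(\omega^i,\omega^l)=\tilde W(\omega^l,\omega^i)$. For $t>0$, set
$$
\tilde K_t(\omega,\omega')=\log\int e^{tr}\,\tilde W(\omega,\omega')(dr).
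$$
There are sets $G_N$ increasing to $\{\tilde\tau>t\}$, up to a null set, on which $\tilde K_t$ is square integrable and positive semidefinite. For any such sets, $Z(\tilde K_t,G_N)\Rightarrow M_t(1)$.
\end{theorem}

By (a), a representation as in (b) always exists. Hence, except at atoms of $\tau$, \emph{the limit law of the lifetimes and the scalar products determines the sharp asymptotics for any sequence of priors}.

\begin{remark}{\rm
Shamov \cite{Sh} proved that uniformly integrable Gaussian multiplicative chaoses converge if the fields converge and their covariance kernels converge in measure. This corresponds to $\tau=\infty$ and to point masses $\tilde W$, so that $\tilde K_t$ is linear in $t$. The examples below show that in nonparametric testing the scalar products typically converge only in law. Formula (\ref{lap}) gives the covariance in that case.}
\end{remark}

\begin{remark}\label{ex}{\rm
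If $E_0L_{t,\pi_n}^2$ is bounded for every $t$, then $\tau=\infty$ a.s., by Theorem \ref{T2}(a) and the Cauchy--Schwarz inequality. This applies in two basic examples.

(1) Take finitely supported sequences $\theta_n(\omega)$, $\omega=1,\dots,N$, whose largest coordinates tend to zero and for which $\frac12\sum_\nu\theta_{n,\nu}^2(\omega)\theta_{n,\nu}^2(\omega')\to C(\omega,\omega')<\infty$. Choose $\omega$ uniformly and give the coordinates independent random signs. By the central limit theorem $\tilde W=\mathcal N(0,2C)$, so $\tilde K_t=t^2C$. For $N=1$ and $t=1$ we get the Gaussian type with $u^2=\lim\frac12\sum_\nu\theta_{n,\nu}^4$, which is the functional minimized in \cite{ISS11}. For $N>1$, $M_t(1)$ is an average of lognormal variables.

(2) Let $n$ coordinates be independent, each equal to $v\neq0$ with probability $\lambda/\sqrt n$ and to $0$ otherwise. The $R_{il}/v^2$ are then independent Poisson variables with mean $\lambda^2$, so $\tilde K_t=\lambda^2(e^{tv^2}-1)$. Thus all degrees occur in (\ref{limit}).}
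\end{remark}

\subsection{Sharp asymptotics for noisy tomographic data}

\begin{corollary}\label{C1}
Let $\Theta_\e$ be the image of $\mathcal F_\e$ under the map (\ref{tomo}).

(a) For any sets $\mathcal F_\e$, the minimax error probability $\beta(\Theta_\e,t,\cdot)$ has the form (\ref{env}). Every sequence $\e_n\to0$ has a subsequence along which Theorems \ref{T3} and \ref{T4} hold for $\Theta_{\e_n}$.

(b) For any $p,\varrho>0$, each limit allowed by Theorem \ref{T1}(a) or (b) is attained, as $\e\to0$, by some finite sets $\mathcal F_\e\subset\mathcal F(p,\varrho)$.
\end{corollary}

\begin{remark}{\rm
Theorem \ref{T1} characterizes the dependence on $\alpha$ and on $t$ separately. For the joint dependence, Theorem \ref{T3} gives a representation, but we do not determine which admissible measures $\Pi$ occur. For a given class, the least favorable priors and their lifetimes must still be found from its geometry.}
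\end{remark}

\section{Appendix: Proofs}

\subsection{\em Proof of Theorem \ref{T1}}

Ehrhard's inequality \cite{Ehr} states that, for the standard Gaussian measure $P$ on $\R^d$, convex sets $A,B$ of positive measure and $0<\lambda<1$,
$$
\Phi^{-1}P(\lambda A+(1-\lambda)B)\ge\lambda\Phi^{-1}P(A)+(1-\lambda)\Phi^{-1}P(B).
$$
For a prior $\pi$, $\log L_{t,\pi}$ is a convex function of finitely many linear functionals of $y$. Therefore:

(E1) $c\mapsto\Phi^{-1}P_0(\log L_{t,\pi}\le c)$ is concave where it is finite;

(E2) if $A=\{L_{t,\pi}\le c\}$ and $0<P_0(A)<1$, then $\lambda\mapsto\Phi^{-1}P_0(A-\lambda\theta)$ is concave for every $\theta\in l^2$.

\noindent If $\pi\ne\delta_0$, then $L_{t,\pi}$ is analytic and nonconstant, so its law has no atoms.

\medskip
\emph{Necessity in (a).} Consider first a prior $\pi$. For $\pi=\delta_0$ the error probability is $\Phi(H_\alpha)$. Otherwise the function in (E1) is an increasing concave bijection of $(\inf\log L_{t,\pi},\infty)$ onto $\R$. Its inverse $g$ is increasing and convex, and
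$$
\beta(\pi,t,\alpha)=\int_{-\infty}^{H_\alpha}e^{g}\,d\Phi,\qquad\int_{-\infty}^{\infty}e^g\,d\Phi=1 .
$$
Fix $z_0\in\R$ and put $\ell_u(z)=g(z_0)+u(z-z_0)$. The integral $\int_{-\infty}^{z_0}e^{\ell_u}d\Phi$ is continuous in $u$, is at least $\int_{-\infty}^{z_0}e^gd\Phi$ at $u=0$, and tends to zero as $u\to\infty$. So, for some $u\ge0$,
$$
\Delta(z)=\int_{-\infty}^z(e^g-e^{\ell_u})\,d\Phi
$$
vanishes at $z_0$. The convex function $g-\ell_u$ then has a zero $z_1<z_0$, besides its zero at $z_0$. It is thus nonpositive on $[z_1,z_0]$ and nonnegative elsewhere. Since $\Delta(-\infty)=\Delta(z_0)=0$, it follows that $\Delta\ge0$ everywhere.

Now $\int_{-\infty}^ze^{\ell_u}d\Phi=m\Phi(z-u)$ for a constant $m>0$, and $\Delta(\infty)\ge0$ gives $m\le1$. Hence, at every level, $\beta(\pi,t,\cdot)$ is touched from below by a curve $m\Phi(H_\alpha-u)$. This proves (\ref{env}) for priors, and (\ref{mm}) extends it to all sets $\Theta$.

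Let functions $b_n$ of the form (\ref{env}) converge to $b$, and let $b(\alpha_0)>0$. Choose minorants $m_n\Phi(H_\alpha-u_n)$ of $b_n$ whose values at $\alpha_0$ tend to $b(\alpha_0)$. Then $u_n$ is bounded, and a limit point of $(m_n,u_n)$ gives a minorant of $b$ that touches it at $\alpha_0$. If $b(\alpha_0)=0$, take $m=0$. So $b$ has the form (\ref{env}).

\medskip
\emph{Necessity in (b).} Put $u_\Theta(t,\alpha)=H_\alpha-\Phi^{-1}\beta(\Theta,t,\alpha)$. It suffices to show that
\begin{equation}\label{ray}
u_\Theta(\lambda^2t,\alpha)\ge\lambda u_\Theta(t,\alpha),\qquad\lambda\ge1 .
\end{equation}
By (\ref{mm}), we may take $\Theta$ finite. We may also assume $0\notin\Theta$, since otherwise $u_\Theta=0$. A least favorable prior $\pi$ exists, and a minimax test is a Neyman--Pearson test for $\pi$. As the law of $L_{t,\pi}$ has no atoms, this test a.s.\ accepts exactly on a set $A=\{L_{t,\pi}\le c\}$ with $P_0(A)=1-\alpha$. For $\theta\in\Theta$, the function $\lambda\mapsto\Phi^{-1}P_{\lambda^2t,\theta}(A)$ is concave on $[0,\infty)$ by (E2). It equals $H_\alpha$ at $0$ and is at most $H_\alpha-u_\Theta(t,\alpha)$ at $1$. This gives (\ref{ray}).

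\medskip
\emph{Part (c).} The function $\mathcal I=\Phi'\circ\Phi^{-1}$ is concave and $\mathcal I(0)=0$. So, for $0<m\le1$, the derivative of $\Phi^{-1}(m\Phi(w))$ is $m\mathcal I(\Phi(w))/\mathcal I(m\Phi(w))\le1$. By (\ref{env}), $u_\Theta(t,\alpha)$ is therefore nonincreasing in $\alpha$. With $\lambda=\sqrt{t'/t}\ge1$, (\ref{ray}) yields
$$
u_\Theta(t',\alpha')\ge\lambda u_\Theta(t,\alpha)\ge\lambda(H_\alpha+H_\gamma)=H_{\alpha'}+H_{\gamma'},
$$
which is the assertion.

\medskip
For sufficiency we add one coordinate to the classical example of the degenerate type (see \cite{IS}).

\begin{proposition}\label{P1}
Let $c_n=\sqrt{2\log n}$ and let $e_0,\dots,e_n$ be distinct coordinate vectors. For $i\le N$, let $u_i\ge0$, $v_{i,n}\ge0$ and $\Phi(c_n-v_{i,n})\to m_i$. Then the sets $\Theta_n=\{u_ie_0+v_{i,n}e_j:\ i\le N,\ 1\le j\le n\}$ satisfy
$$
\beta(\Theta_n,1,\alpha)\to\max_{i\le N}m_i\Phi(H_\alpha-u_i).
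$$
\end{proposition}
{\bf Proof.} We have $P_0(\max_{1\le j\le n}y_j>c_n)\to0$. For the upper bound, reject if $y_0>H_{\alpha'}$ or $\max_{1\le j\le n}y_j>c_n$, and let $\alpha'\uparrow\alpha$.

For the lower bound, fix $i$, write $v=v_{i,n}$ and take $j$ uniform. The likelihood ratio is $e^{u_iy_0-u_i^2/2}$ times $n^{-1}\sum_je^{vy_j-v^2/2}$. With $P_0$-probability tending to one, the last average is unchanged by inserting $\one_{\{y_j\le c_n\}}$ in each term. The truncated average has mean $\Phi(c_n-v)$ and variance at most $n^{-1}e^{v^2}\Phi(c_n-2v)$. This bound is at most $n^{-1/9}$ if $v\le2c_n/3$, and at most $e^{-(c_n-v)^2}/(2v-c_n)\le3/c_n$ otherwise. So the likelihood ratio converges in law to $m_ie^{u_iy_0-u_i^2/2}$, for which $\CE=m_i\Phi(H_\alpha-u_i)$. \eop

\emph{Sufficiency in (a).} Apply Proposition \ref{P1} to the first $N$ terms of a dense sequence in $\mathcal S$, and let $N\to\infty$ slowly. This gives convergence at rational $\alpha$, and hence at all $\alpha$.

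\medskip
\emph{Sufficiency in (b).} Let $a(t)=u(t)/\sqrt t$. Take a dense sequence $t_1,t_2,\dots$ of distinct points that contains all discontinuities of $a$. Given $N$, choose $q_i>t_i$ so that $(t_i,q_i]$ contains none of $t_1,\dots,t_N$, and take the signals
$$
(a(t_i)\wedge N)\,e_0+c_nq_i^{-1/2}e_j,\qquad i\le N,\quad1\le j\le n .
$$
At $t=t_l$, $l\le N$, Proposition \ref{P1} applies with $m_i=\one_{\{t_i\ge t_l\}}$. Since $a$ is nondecreasing, the limit is $\Phi(H_\alpha-\sqrt{t_l}\,(a(t_l)\wedge N))$. Letting $N\to\infty$ slowly gives the required convergence at every $t_l$. At the other points it follows from monotonicity in $t$. \eop

\subsection{\em Auxiliary results}

Fix a free ultrafilter $\CU$ on $\N$. From now on, limits in $n$ are taken along $\CU$ unless a subsequence is mentioned. Thus bounded sequences of numbers, and of measures on a compact metric space, always converge. Any countable family of such limits is attained along one ordinary subsequence. We call functions $F_n\ge0$ \emph{uniformly integrable} if $\lim_{N\to\infty}\lim_nE_0(F_n-N)_+=0$.

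Let $\CW_k$ be the space of bounded sequences $T=(T_n)$ of symmetric tensors of order $k$, modulo null sequences, with the scalar product $\lim_nk!\ip{T_n}{T_n'}$. It is a nonseparable Hilbert space. Let $\mathcal P_k\subset\CW_k$ be the orthogonal complement of all symmetrized products ${\rm Sym}(A\otimes B)$ with $A\in\CW_r$, $B\in\CW_{k-r}$, $0<r<k$. Choose an orthonormal basis of each $\mathcal P_k$. Let $\{T_j\}_{j\in J^*}$ be the union of these bases, $k_j$ the order of $T_j$, and $S_{j,n}=I_{k_j}(T_{j,n})$.

For a finitely supported multi-index $a=(a_j)_{j\in J^*}$, put
$$
\|a\|=\sum_jk_ja_j,\qquad a!=\prod_ja_j!,\qquad z^a=\prod_jz_j^{a_j},\qquad T^a={\rm Sym}\bigotimes_jT_j^{\otimes a_j}.
$$
We call $\|a\|$ the weight of the monomial $z^a$. Note that $\ip{T_n^a}{\theta^{\otimes\|a\|}}=h_n(\theta)^a$. For a tensor $T$ of order $k$, let $T^{(r)}$ be the contraction with $T$, which maps tensors of order $r$ to tensors of order $k-r$.

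The next statement is the representation theorem of \cite{HMP}, \cite{As}, \cite{Jo}. We include a proof of the version that we need.

\begin{proposition}\label{P2}
(a) $|T_{j,n}^{(r)*}T_{j,n}^{(r)}|\to0$ for $0<r<k_j$. Under $P_0$, every finite subfamily of $S_n$ converges, with all moments, to independent standard Gaussian variables.

(b) Let $F_n$ be an $L^2$-bounded sequence of polynomials of degree at most $k$, and let $\delta>0$. Then $\lim_n\|F_n-p(S_n)\|_2<\delta$ for some finite linear combination $p$ of monomials of weight at most $k$.

(c) The elements $T^a/\sqrt{a!}$, $\|a\|=k$, form an orthonormal basis of $\CW_k$.
\end{proposition}
{\bf Proof.} (a) The operator norm of $T_{j,n}^{(r)}$ equals $\ip{T_{j,n}}{A_n\otimes B_n}$ for some symmetric tensors $A_n,B_n$ of norm one. It tends to zero because $T_j\in\mathcal P_{k_j}$. As $|T_{j,n}|$ is bounded, the first claim follows. By \cite{NP} and \cite{PT}, a vector of multiple integrals of fixed orders is asymptotically standard Gaussian if these contraction norms tend to zero and its covariance matrix tends to the identity. Hypercontractivity gives the convergence of moments.

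(b) We use induction on $k$, the case $k=0$ being clear. Up to an arbitrarily small error, the top tensor of $F_n$ is a finite linear combination of elements $T_j$ and of products ${\rm Sym}(A\otimes B)$. By the product formula, $I_k({\rm Sym}(A_n\otimes B_n))$ differs from $I_r(A_n)I_{k-r}(B_n)$ by an $L^2$-bounded sequence of degree less than $k$. The induction hypothesis applies to this difference, to the two factors and to the lower-order part of $F_n$. The approximations of the factors may be multiplied, since by hypercontractivity they also hold in $L^4$.

(c) Let $\|a\|=k$ and $\mathrm{He}_a(z)=\prod_j\mathrm{He}_{a_j}(z_j)$. Then $\mathrm{He}_a(S_n)=I_k(T^a_n)+F_n$, with $F_n$ of degree less than $k$. By (a), $\mathrm{He}_a(S_n)$ is asymptotically orthogonal to every monomial in $S_n$ of weight less than $k$. By (b), $\|F_n\|_2^2=E_0[\mathrm{He}_a(S_n)F_n]\to0$. Orthonormality now follows from that of the Hermite polynomials, and completeness follows from (b). \eop

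We next construct the lifetimes.

\begin{proposition}\label{P3}
For any priors $\pi_n$, there are functions $\tau_n$ and sets $B_n$ such that

(a) the conclusion of Theorem \ref{T2}(a) holds;

(b) for $t<s$, the functions $L_{t,\one_{\{\tau_n>s\}}\pi_n}$ are uniformly integrable.
\end{proposition}
{\bf Proof.} Enumerate the positive rationals as $q_1,q_2,\dots$, and write $L_{i,n}=L_{q_i,\pi_n}$. Put
$$
m_{i,n}(N)=E_0[L_{i,n};\,L_{i,n}\le N],\qquad m_i(N)=\lim_nm_{i,n}(N).
$$
Let $N_n$ be the largest integer $N\le n$ such that $|m_{i,n}(N)-m_i(N)|\le1/N$ for all $i\le N$. Then $N_n\to\infty$ and $m_{i,n}(N_n)\to\sup_Nm_i(N)$. Hence, with $A_{i,n}=\{L_{i,n}\le N_n\}$, the functions $L_{i,n}\one_{A_{i,n}}$ are uniformly integrable for each $i$.

Define $r_n\to\infty$ by $\Phi(r_n)=1-1/N_n$; only the $n$ with $r_n>1$ matter. By Markov's inequality, $P_0(A_{i,n})\ge\Phi(r_n)$. Set
\begin{gather*}
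D_{i,n}=\{\theta:\ P_{q_i,\theta}(A_{i,n})\le\Phi(\sqrt{r_n})\},\qquad B_n=\bigcup_{i\le\sqrt{N_n}}A_{i,n}^c,\\
\tau_n(\theta)=\min\{q_i:\ i\le\sqrt{N_n},\ \theta\in D_{i,n}\},\qquad\min\emptyset=\infty .
\end{gather*}
Then $P_0(B_n)\le N_n^{-1/2}$. Let $\tau_n(\theta)=q_i\le s<t$ and $\lambda=\sqrt{t/q_i}$. By (E2),
$$
\Phi^{-1}P_{t,\theta}(A_{i,n})\le\sqrt{r_n}-(\lambda-1)(r_n-\sqrt{r_n}).
$$
Since $\lambda\ge\sqrt{t/s}>1$, the right side tends to $-\infty$ uniformly in such $\theta$. This proves (a).

For (b), take $q_i\in(t,s)$. When $N_n\ge i^2$, the set $\{\tau_n>s\}$ does not meet $D_{i,n}$. So the integral of $L_{q_i,\one_{\{\tau_n>s\}}\pi_n}$ over $A_{i,n}^c$ is at most $\Phi(-\sqrt{r_n})$, while on $A_{i,n}$ this function is at most $L_{i,n}$. It is therefore uniformly integrable. By (\ref{OU}) and Jensen's inequality, the same holds at $t$. \eop

The last tool is a quantitative form of Shamov's kernel regularity theorem \cite{Sh}. We prove it by the minimax argument familiar from Maurey--Nikishin factorization.

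\begin{proposition}\label{P4}
Let $\nu$ be a measure of mass at most one on a countable product of lines, under which the coordinates have all moments. Suppose that its convolution with the standard Gaussian measure has a density $L$ with respect to that measure, and that $E(L-N)_+\le9^{-k}\delta/4$. Then, for a constant $C=C(k,\delta,N)$,

(a) $\nu(|\ip A{v^{\otimes k}}|>C)\le\delta$ for every finitely supported tensor $A$ with $|A|\le1$;

(b) there is a function $0\le g\le1$ with $\int(1-g)d\nu\le\delta$ and $|\int g\,v^{\otimes k}d\nu|\le C$.
\end{proposition}
{\bf Proof.} We may take $A$ symmetric. For fixed $v$, $F=I_k(A)(v+\xi)$ is a polynomial in $\xi$ of degree at most $k$ with mean $\ip A{v^{\otimes k}}$. Hypercontractivity and the Paley--Zygmund inequality give $P(|F|\ge\|F\|_2/2)\ge9^{-k}/2$. Hence
$$
\tfrac12\,9^{-k}\,\nu\big(|\ip A{v^{\otimes k}}|>C\big)\le E\big[L;\,|I_k(A)|\ge C/2\big]\le\tfrac14\,9^{-k}\delta+4Nk!/C^2,
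$$
which proves (a) for large $C$.

The functions $0\le g\le1$ with $\int(1-g)d\nu\le\delta$ form a weak$^*$ compact convex subset of $L^\infty(\nu)$. By (a), for each $A$ one of them satisfies $\int g\ip A{v^{\otimes k}}d\nu\le C$. By the minimax theorem, one $g$ does so for all $A$. This is (b). \eop

If $\nu$ is a finitely supported measure on $l^2$, then (a) extends by approximation to all $A$ with $|A|\le1$.

\subsection{\em Proof of Theorem \ref{T2}}

\emph{Step 1: the index set.} Take $\tau_n$ and $B_n$ from Proposition \ref{P3}, and fix rational $s,\delta>0$. By Proposition \ref{P3}(b), Proposition \ref{P4} applies to the law of $\sqrt{s/2}\,\theta$ under $\one_{\{\tau_n>s\}}\pi_n$, with constants free of $n$. Use its part (b) for the order $2k$, with $2^{-k-1}\delta$ in place of $\delta$, and observe that
$$
\Big|\int g\,\theta^{\otimes2k}d\pi_n\Big|^2=\iint g(\theta)g(\theta')\ip\theta{\theta'}^{2k}d\pi_nd\pi_n .
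$$
Intersecting the sets $\{g\ge1/2\}$ over $k$, we obtain sets $E_n=E_n(s,\delta)\subset\{\tau_n>s\}$ such that
\begin{equation}\label{good}
\pi_n(\{\tau_n>s\}\setminus E_n)\le\delta,\qquad\lim_n\iint_{E_n\times E_n}\ip\theta{\theta'}^{2k}d\pi_nd\pi_n<\infty\quad\text{for all }k .
\end{equation}
The tensors $T_n^a\otimes T_n^{a'}$ with $\|a\|=\|a'\|=k$ are asymptotically orthogonal, with limiting squared norms $a!\,a'!/k!^2$. Bessel's inequality for $\int_{E_n}\theta^{\otimes2k}d\pi_n$ gives
\begin{equation}\label{bessel}
\sum_{\|a\|=\|a'\|=k}\frac{k!^2}{a!\,a'!}\Big(\lim_n\int_{E_n}h_n^{a+a'}d\pi_n\Big)^2<\infty .
\end{equation}
In particular, $\lim_n\int_{E_n}h_{j,n}^2d\pi_n>0$ for only countably many $j\in J^*$. Let $J_0$ collect these indices for all rational $s$ and $\delta$.

Let $J$ be any countable subset of $J^*$ containing $J_0$, and let $\Pi$ be the limit law of $x_n$. By Proposition \ref{P4}(a), the $h_j$ are finite a.s.\ on $\{\tau>0\}$. For $j\notin J_0$ they vanish there. So enlarging $J$ only adds coordinates of pure noise to (\ref{limit}), and it changes no density $M_t(g)$.

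\medskip
\emph{Step 2: signals with long lifetimes.} Let $t<s$ and $0\le\pi_n'\le\one_{\{\tau_n>s\}}\pi_n$, and let $\Pi'$ be the limit of the images of $\pi_n'$ under $x_n$. Write $T=T_{j,n}$ and $k=k_j$. The binomial formula for Hermite polynomials gives
$$
S_{j,n}(\sqrt t\,\theta+\xi)=S_{j,n}(\xi)+t^{k/2}h_{j,n}(\theta)+\sum_{0<r<k}\binom krt^{r/2}I_{k-r}(T^{(r)}\theta^{\otimes r})(\xi).
$$
Here $|T^{(r)}\theta^{\otimes r}|^2=\ip{T^{(r)*}T^{(r)}}{\theta^{\otimes2r}}$, which tends to zero in $\pi_n'$-measure by Propositions \ref{P2}(a) and \ref{P4}(a). So the last sum is negligible. Since $\theta$ and $\xi$ are independent, every bounded continuous function $f$ of finitely many coordinates satisfies
\begin{equation}\label{shift}
\lim_nE_0[f(S_n)L_{t,\pi_n'}]=\iint f\,dQ_{t,x}\,\Pi'(dx).
\end{equation}

Take $q\in(t,s)$. Then $L_{t,\pi_n'}=U_\rho F_n$, where $\rho=\sqrt{t/q}<1$ and $F_n=L_{q,\pi_n'}$ is uniformly integrable. The function $U_\rho F_n$ is within $E_0(F_n-N)_+$ of $U_\rho(F_n\wedge N)$ in $L^1$. The latter is within $N\rho^k$, in $L^2$, of its projection on polynomials of degree at most $k$. By Proposition \ref{P2}(b), there are polynomials $p_i$ such that
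$$
\lim_{i\to\infty}\lim_nE_0|L_{t,\pi_n'}-p_i(S_n)|=0 .
$$
Enlarge $J$ temporarily to include their variables. By Proposition \ref{P2}(a), $p_i$ is a Cauchy sequence in $L^1(Q_0)$. If $M$ is its limit, then $(S_n,L_{t,\pi_n'})\Rightarrow(\zeta,M(\zeta))$, and the left side of (\ref{shift}) equals $\int fM\,dQ_0$. Thus $M$ is the density of $\int Q_{t,x}\Pi'(dx)$. By Step 1, it does not depend on the added coordinates.

For $\pi_n'=\one_{\{\tau_n>s\}}\pi_n$ we have $\Pi'\ge\one_{\{\tau>s\}}\Pi$. Letting $s\downarrow t$ shows that $\Pi$ is admissible.

\medskip
\emph{Step 3: all signals.} Let $0\le\pi_n'\le C\pi_n$ for a constant $C$. The images of $\pi_n'$ converge to $g\Pi$ for a bounded function $g$. We claim that
\begin{equation}\label{all}
(S_n,L_{t,\pi_n'})\Rightarrow(\zeta,M_t(g)(\zeta))\qquad\text{if }\ \Pi(\tau=t)=0 .
\end{equation}
Take $s_1<t<s_2$ that are not atoms of $\tau$. Split $\pi_n'$ into its parts on $\{\tau_n\le s_1\}$, $\{s_1<\tau_n\le s_2\}$ and $\{\tau_n>s_2\}$. By Proposition \ref{P3}(a), the first part of the likelihood ratio has a vanishing integral over $B_n^c$, so it tends to zero in $P_0$-probability. The second has limiting mean at most $C\Pi(s_1\le\tau\le s_2)$. By Step 2, the third converges, jointly with $S_n$, to $M_t(g\one_{\{\tau>s_2\}})$. Letting $s_1,s_2\to t$ proves (\ref{all}).

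\medskip
\emph{Step 4: passage to a subsequence.} Choose an ordinary subsequence along which the following countably many relations hold: $r_n\to\infty$; the laws of $S_n$, of $x_n$ and of the array in Theorem \ref{T4} converge; Proposition \ref{P3}(b) holds for rational $t<s$; and assertion (b) of the theorem holds for countable dense sets of non-atoms $t$ and of continuous $g\ge0$.

Replacing $g$ by $g'$ changes the likelihood ratio by at most $\sup|g-g'|$ in $L^1$, so (b) extends to all $g$. To reach any non-atom $t$, split $\pi_n'=g(x_n)\pi_n$ as in Step 3, with rational $s_1<t<q<s_2$. On the third part, use (\ref{OU}) and
$$
E_0|U_\rho F-U_{\rho'}F|\le2E_0(F-N)_++N\sup_k|\rho^k-\rho'^k|,\qquad F\ge0 .
$$
This gives $\limsup_nE_0\min(1,|L_{t',\pi_n'}-L_{t,\pi_n'}|)\to0$ as $t'\to t$, both along the subsequence and along $\CU$. So the two limits coincide at $t$ as well. \eop

\subsection{\em Proof of Theorem \ref{T3}}

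Enumerate the rational points of $(0,\infty)\times(0,1)$ as $(q_i,\alpha_i)$. Let $\psi_n^i$ be a minimax test for $\Theta_n$ at $(q_i,\alpha_i)$. By (\ref{mm}), there are priors $\pi_n^i$ on $\Theta_n$ with $\beta(\pi_n^i,q_i,\alpha_i)\ge\beta(\Theta_n,q_i,\alpha_i)-1/n$. Apply the preceding construction to
$$
\pi_n=(1-2^{-n})^{-1}\sum_{i\le n}2^{-i}\pi_n^i .
$$
Include in $J$ the countably many indices needed to approximate, as in Proposition \ref{P2}(b), the projections of all the $\psi_n^i$ on polynomials of each fixed degree. Put $b(t,\alpha)=\lim_n\beta(\Theta_n,t,\alpha)$.

The function $\beta_\Pi$ is nonincreasing in $t$. Indeed, for $s<t<\tau$ and $\rho=\sqrt{s/t}$, the randomization $z_j\mapsto\rho^{k_j}z_j+(1-\rho^{2k_j})^{1/2}\zeta_j'$ preserves $Q_0$ and takes $Q_{t,x}$ to $Q_{s,x}$.

Let $\Pi(\tau=t)=0$. An essential supremum over $x$ is the supremum of the averages against continuous probability densities $g$ on $(X,\Pi)$. So the minimax theorem gives
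$$
\beta_\Pi(t,\alpha)=\sup_g\CE(M_t(g),\alpha).
$$
By (\ref{all}), each $\CE(M_t(g),\alpha)$ is the limiting Bayesian error probability of priors on $\Theta_n$, namely of the normalized measures $g(x_n)\pi_n$. Hence $\beta_\Pi(t,\alpha)\le b(t,\alpha)$.

Conversely, $\pi_n^i\le2^i\pi_n$ for $n\ge i$, so the images of $\pi_n^i$ converge to $g_i\Pi$ for a bounded probability density $g_i$. If $q_i>t$ and $\alpha_i>\alpha$, then (\ref{all}) gives
$$
b(q_i,\alpha_i)=\lim_n\beta(\pi_n^i,q_i,\alpha_i)\le\lim_n\beta(\pi_n^i,t,\alpha)=\CE(M_t(g_i),\alpha)\le\beta_\Pi(t,\alpha).
$$
Therefore $b(t+,\alpha)\le\beta_\Pi(t,\alpha)\le b(t,\alpha)$. The two monotone functions $b(\cdot,\alpha)$ and $\beta_\Pi(\cdot,\alpha)$ thus agree outside a countable set. It follows that they have the same continuity points and agree at them.

Choose the subsequence in Step 4 so that it also realizes all the limits $b(q_i,\alpha_i)$ and the approximations of the $\psi_n^i$. Monotonicity in $t$ and the Lipschitz property in $\alpha$ then give (a).

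For (b), choose $q_i<t$ and $\alpha_i<\alpha$ with $b(q_i,\alpha_i)<b(t,\alpha)+\delta/2$. Take $\eta>0$ with $\eta<\delta/2$ and $\alpha_i+2\eta<\alpha$. Put $\psi_n'=U_\rho\psi_n^i$, where $\rho=\sqrt{q_i/t}$. By (\ref{OU}), this test has level $\alpha_i$, and its maximal type II error probability at $t$ is $\beta(\Theta_n,q_i,\alpha_i)$. Since $\rho<1$, our choice of $J$ gives a polynomial $p$ with $\|\psi_n'-p(S_n)\|_2\le\eta^{3/2}$ for large $n$. The same bound holds for $\chi=\min(1,\max(0,p))$. Set
$$
C_n=\{\psi_n'>\chi(S_n)+\eta\}.
$$
Then $P_0(C_n)\le\eta$, $E_0\psi_n\le\alpha_i+2\eta$, and $\psi_n\ge\psi_n'-\eta$ everywhere. These three facts prove (b). \eop

\subsection{\em Proof of Theorem \ref{T4}}

\emph{Step 1: the kernel.} Fix $t>0$ and write $v_j=t^{k_j/2}h_j$. Remove from $\{\tau>t\}$ a set of small $\Pi$-measure so that each $v_j$ is bounded on the rest. By admissibility, Proposition \ref{P4}(b) with $k=2$ applies to the law of $v$ on that set. On $F=\{g\ge1/2\}$, the second moment matrix of $v$ is at most $2\int g\,v^{\otimes2}d\Pi$ in the positive semidefinite order. Hence
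\begin{equation}\label{HS}
\sum_{j,l}\Big(\int_Fv_jv_l\,d\Pi\Big)^2<\infty .
\end{equation}
By the same order argument, (\ref{HS}) is preserved under finite unions. So it holds for sets $F_N$ that increase to $\{\tau>t\}$, up to a null set.

The terms of (\ref{HS}) are the scalar products in $L^2(F\times F)$ of the functions $v_j(x)v_j(x')$. Thus $\sum_jv_j(x)v_j(x')$ converges unconditionally in that space, and $\sum_kt^{2k}\|\kappa_k\|^2_{L^2(F\times F)}<\infty$. In particular, $t^k\kappa_k\to0$ a.e.\ on $\{\tau\wedge\tau'>t\}$. As $t$ is arbitrary, this proves the convergence assertions in (a).

\medskip
\emph{Step 2: conditional moments.} Take sets $E_n$ as in (\ref{good}), and adjoin $\one_{E_n}(\theta)$ to $x_n(\theta)$ as one more coordinate. In the limit, let $E$ be the set where this coordinate equals one. All moments of the $h_{j,n}$ on $E_n$, and of $\ip\theta{\theta'}$ on $E_n\times E_n$, are bounded, so they pass to the limit.

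For a finite set $\mathcal A$ of multi-indices of weight $k$, put
$$
w_{\mathcal A}(x,x')=\sum_{a\in\mathcal A}\frac{k!}{a!}\,h^ah'^a .
$$
Only multi-indices supported in $J_0$ contribute on $E\times E$. By (\ref{bessel}), $w_{\mathcal A}$ converges unconditionally in $L^2(E\times E)$ to a function $w_k$. That is,
$$
\eta_{\mathcal A}:=\sup\{\|w_{\mathcal B}\|_{L^2(E\times E)}:\ \mathcal B\text{ finite},\ \mathcal B\cap\mathcal A=\emptyset\}
$$
tends to zero as $\mathcal A$ increases.

Let $g_n,g_n'$ be any functions bounded by one and supported in $E_n$. The tensors $\int g_n\theta^{\otimes k}d\pi_n$ and $\int g_n'\theta^{\otimes k}d\pi_n$ are bounded, by (\ref{good}). Parseval's identity in the basis of Proposition \ref{P2}(c) reads
$$
\lim_n\iint g_n(\theta)g_n'(\theta')\ip\theta{\theta'}^kd\pi_nd\pi_n=\sum_{\|a\|=k}\frac{k!}{a!}\Big(\lim_n\int g_nh_n^a\,d\pi_n\Big)\Big(\lim_n\int g_n'h_n^a\,d\pi_n\Big).
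$$
Since the sequences $g_n,g_n'$ are arbitrary, it follows that
\begin{equation}\label{cut}
\lim_n\sup_{|g|,|g'|\le\one_{E_n}}\Big|\iint g(\theta)g'(\theta')\Big(\ip\theta{\theta'}^k-w_{\mathcal A}(x_n(\theta),x_n(\theta'))\Big)d\pi_nd\pi_n\Big|\le\eta_{\mathcal A}.
\end{equation}

Let $\Psi$ be a finite product of continuous functions bounded by one, each depending on a single $x^i$ or on a single $R_{il}$ with $(i,l)\ne(1,2)$. Before the limit, and for fixed $\theta^3,\theta^4,\dots$, it has the form $g(\theta^1)g'(\theta^2)$. Applying (\ref{cut}) and then increasing $\mathcal A$, we get
$$
E\big[\Psi\,\one_E(x^1)\one_E(x^2)\big(R_{12}^k-w_k(x^1,x^2)\big)\big]=0 .
$$
Thus, on $\{x^1,x^2\in E\}$, the conditional moments of $R_{12}$ given all the $x^i$ and all the other $R_{il}$ are $w_k(x^1,x^2)$.

For a finite set $J'\subset J$, summation over the $a$ supported in $J'$ gives
$$
\sum_at^{\|a\|}h^ah'^a/a!=\exp\Big(\sum_{j\in J'}t^{k_j}h_jh_j'\Big).
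$$
Letting $J'\uparrow J$ in each coefficient, we find that $w_k/k!$ is the coefficient of $t^k$ in $\exp K_t$. By Step 1, this power series converges for $|t|<\tau^1\wedge\tau^2$. Its even part shows that the conditional Laplace transform of $R_{12}$ is finite there, and the transform therefore equals $\exp K_t(x^1,x^2)$.

This determines the conditional law, which we call $W(x^1,x^2)$. It does not involve the adjoined coordinate. Letting $\delta\to0$ and then $s\to0$ in (\ref{good}), we obtain the same conclusion on $\{\tau^1\wedge\tau^2>0\}$. Elsewhere $W=\delta_0$, by our convention. Each $R_{il}$ has the conditional law $W(x^i,x^l)$ given all the other variables, so the $R_{il}$ are independent given $(x^i)$. This completes the proof of (a).

\medskip
\emph{Step 3: comparison of two representations.} We follow the usual uniqueness argument for limits of dense graphs (cf.\ \cite{Lov}). For continuous $f$ with $|f|\le1$, put $w(x,x')=\int f\,dW(x,x')$. Regard $w$ also as a self-adjoint operator on $L^2(\Pi)$; its norm is at most one.

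For $p\ge2$, average $f(R_{1i_1})f(R_{i_1i_2})\cdots f(R_{i_{p-1}2})$ over distinct $i_1,\dots,i_{p-1}\in\{3,\dots,N\}$, where $R_{li}=R_{il}$. Terms with disjoint sets of indices are independent given $x^1,x^2$. So the average converges in $L^2$ to the kernel of the operator $w^p$ at $(x^1,x^2)$. Moreover, $w-w(1-w^2)^m$ is a linear combination of such powers, and it tends to $w$ in Hilbert--Schmidt norm as $m\to\infty$. Hence $W(x^1,x^2)$ is a.s.\ a function of the array $(R_{il})$. In the representation of part (b), the same limits yield $\tilde W(\omega^1,\omega^2)$.

Construct $(x^i)$ and $(\omega^i)$ on one probability space, conditionally independent given a common array $(\tau^i,R_{il})$. The pairs $(x^i,\omega^i)$ are exchangeable, and a.s.\ $\tau^1=\tilde\tau(\omega^1)$ and $W(x^1,x^2)=\tilde W(\omega^1,\omega^2)$. By de Finetti's theorem and the law of large numbers, there is a coupling $\sigma$ of $\Pi$ and $\mu$ such that $\tau=\tilde\tau$ $\sigma$-a.e.\ and $W=\tilde W$ $\sigma\otimes\sigma$-a.e. In particular, $K_t=\tilde K_t$ a.e.\ on $\{\tau\wedge\tau'>t\}$.

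The sets $G_N=\{\omega:\ \sigma(x\in F_N\mid\omega)\ge1/2\}$ increase to $\{\tilde\tau>t\}$, up to a null set, and
$$
\|\tilde K_t\|_{L^2(G_N\times G_N)}\le2\|K_t\|_{L^2(F_N\times F_N)}<\infty .
$$

\medskip
\emph{Step 4: the density.} Let $G\subset\{\tilde\tau>t\}$ be any set with $\tilde K_t\in L^2(G\times G)$. We view $G$ and $F_N$ as subsets of $(X\times\Omega,\sigma)$. The sum (\ref{HS}) for $G\cap F_N$ is the squared $L^2$-norm of $K_t$ on $(G\cap F_N)^2$, so it is bounded in $N$. Hence (\ref{HS}) holds for $G$. The operator $V:l^2(J)\to L^2(G,\sigma)$, $Vc=\sum_jc_jv_j$, is then compact, and $VV^*$ has the kernel $K_t=\tilde K_t$. In particular, this kernel is positive semidefinite.

Let $(\lambda_i,e_i)$ be its eigenpairs with $\lambda_i>0$; the $e_i$ are functions of $\omega$. Put $c^i=V^*e_i/\sqrt{\lambda_i}$, and complete these vectors to an orthonormal basis by vectors from $\ker V$. Under $Q_0$, the variables $\ip{c^i}z$ are independent standard Gaussian, and they generate the whole $\sigma$-field up to null sets. The mixture $\int_GQ_{t,x}d\sigma$ is absolutely continuous, so under it $\ip{c^i}z=Vc^i+\ip{c^i}\zeta$. Here $Vc^i$ is $\sqrt{\lambda_i}\,e_i$ or zero.

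The conditional expectations of the density of this mixture, given finitely many $\ip{c^i}z$, are therefore the integrals in (\ref{gmc}). By martingale convergence, the density has the law of $Z(\tilde K_t,G)$. It differs from $M_t(1)$ by $\mu(\{\tilde\tau>t\}\setminus G)$ in $L^1(Q_0)$. This proves (b). \eop

\subsection{\em Proof of Corollary \ref{C1}}

Part (a) follows by applying the theorems to $\Theta_\e$. For (b), note that the sets $\Theta_n$ constructed in the proof of Theorem \ref{T1} are finite and consist of finitely supported sequences. So, for each $n$, the functions $\e\sum_\nu b_\nu^{-1}\theta_\nu\phi_\nu$, $\theta\in\Theta_n$, belong to $\mathcal F(p,\varrho)$ for all small $\e$. Take these functions as $\mathcal F_\e$, with $n=n(\e)\to\infty$ slowly enough. \eop

\end{document}
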